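\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,euscript}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\Qq}{{\EuScript Q}}
\newcommand{\Ee}{{\EuScript E}}
\newcommand{\Cc}{{\EuScript C}}
\newcommand{\Smu}{{\mathcal S}^{\mu}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[Nash approximation into manifolds with corners]{A short proof of Nash approximation\\ for maps into Nash manifolds with corners}
\author{Claude}
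\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ss$ be a locally compact semialgebraic set and let $\Qq$ be a Nash manifold with divisorial corners. Carbone and Fernando proved: {\em every ${\mathcal C}^\mu$ semialgebraic map $\Ss\to\Qq$ can be approximated by Nash maps $\Ss\to\Int(\Qq)$ in Whitney's semialgebraic topology}. Their argument passes through a compactification of $\Qq$ obtained by desingularization. We give a short proof that needs no compactification and no equations for the boundary. It applies the classical Efroymson--Shiota theorem in such a way that the error of the approximation points into $\Qq$. The same argument yields their relative approximation theorem and their Nash deformation of $\Qq$ into its interior, and it does not require the corners to be divisorial.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Approximation theorems transfer constructions from a flexible class of maps to a rigid one. They are usually proved for maps into $\R^n$, and extended to maps into a manifold by retracting a tubular neighborhood. If the target has a boundary there is no differentiable retraction, and an arbitrarily small error can take the approximating map outside the target. In this article we overcome this difficulty, in the Nash category, by prescribing the direction of the error.

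Fix an integer $\mu\geq0$. A semialgebraic map on an open semialgebraic set is an {\em $\Smu$ map} if it is of class ${\mathcal C}^\mu$, and a {\em Nash map} if it is of class ${\mathcal C}^\infty$. On an arbitrary semialgebraic set these terms refer to restrictions of such maps from an open semialgebraic neighborhood. Spaces of $\Smu$ maps carry the $\Smu$ topology, described in \S\ref{top}. A {\em Nash manifold (with corners)} is a semialgebraic ${\mathcal C}^\infty$ submanifold (with corners) of some $\R^n$, and $\Int(\Qq)$ denotes the set of non-boundary points of a Nash manifold with corners $\Qq$. A {\em Nash subset} of a Nash manifold is the zero set of a Nash function on it.

\subsection{State of the art}
We mention only the results closest to ours. A wider survey can be found in \cite[\S1.1]{cf1}.

\subsubsection*{Maps into Nash manifolds}
The density of Nash functions among $\Smu$ functions is due to Efroymson \cite{ef} for $\mu=0$ and to Shiota \cite[II.4.1]{sh} in general. Shiota also gave a version relative to a Nash subset \cite[II.5.2]{sh}. Both results pass to maps into Nash manifolds without boundary.

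\subsubsection*{Maps into singular targets}
Baro, Fernando and Ruiz \cite{bfr} approximate certain maps between Nash sets with monomial singularities by Nash maps, with a loss of derivatives. For arbitrary semialgebraic targets, Fernando and Ghiloni \cite{fgh} study approximation by $\Smu$ maps.

\subsubsection*{Maps into Nash manifolds with corners}
Carbone and Fernando settled the case $\mu=0$ in \cite{cf2}, by folding a Nash manifold onto $\Qq$, and the general case in \cite{cf1}. Both papers assume that the corners are {\em divisorial}: $\Qq$ is closed in a Nash manifold of the same dimension in which the Nash closure of $\partial\Qq$ is a normal-crossings divisor.

\subsection{Main results}
For divisorial corners, the following three statements are Theorems 1.1, 1.2 and 1.3 of \cite{cf1}, the last two with slightly more precise conclusions. Our contribution is their proof, which is valid for arbitrary corners. Throughout, $\Qq\subset\R^n$ is a Nash manifold with corners.

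\begin{thm}[Nash approximation]\label{thm1}
Suppose that $\Ss\subset\R^m$ is semialgebraic and locally compact. Every neighborhood of an $\Smu$ map $f:\Ss\to\Qq$ in the $\Smu$ topology contains a Nash map $g:\Ss\to\Int(\Qq)$.
\end{thm}

In the language of \cite{cf1}, $\Qq$ is therefore a Nash $\mu$-approximation target space for all $\mu\geq0$.

\begin{thm}[Relative Nash approximation]\label{thm2}
Suppose that $X$ is a Nash subset and $\Ss$ a closed semialgebraic subset of a Nash manifold $N\subset\R^m$. Let $f:\Ss\to\Qq$ be an $\Smu$ map whose restriction to $\Ss\cap U$ is Nash, for some open semialgebraic neighborhood $U\subset N$ of $X$. Every neighborhood of $f$ in the $\Smu$ topology contains a Nash map $g:\Ss\to\Qq$ with $g=f$ on $\Ss\cap X$ and $g(\Ss\setminus X)\subset\Int(\Qq)$.
\end{thm}

\begin{thm}[Nash deformation into the interior]\label{thm3}
There are a Nash manifold $M\subset\R^n$ of the same dimension as $\Qq$, in which $\Qq$ is closed, and a Nash map $\Sigma:M\times[-1,1]\to M$ such that $\Sigma(\cdot,0)$ is the identity and $\Sigma(\Qq\times(0,1])\subset\Int(\Qq)$.
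\end{thm}

\subsection{The method and its sources}
If $\Qq=[0,+\infty)$, it is enough to take a small strictly positive function $\delta$ and to approximate $f+\delta$ with error less than $\delta$. In general we take an inward vector field $V$ and approximate $f+\delta\cdot(V\circ f)$ with error much smaller than $\delta$. The resulting Nash map differs from $f$ by a short inward vector, so its retraction lands in $\Int(\Qq)$. The vector is still short and inward after multiplication by any number in $(0,1]$, and this gives the relative theorem.

The idea of moving along an inward field for a small positive time and then retracting comes from \cite{cf1}. The present proof is simpler in three respects.
\begin{itemize}
\item In \cite{cf1} the admissible time is found by compactness. So $\Qq$ is first compactified as a Nash manifold with corners, by \cite[Thm.1.9]{cf3}, which rests on desingularization. A finite atlas, global Nash equations of the facets and Taylor estimates are used next. We need none of these: the admissible time is half the distance to one explicit semialgebraic set (Proposition~\ref{field}).
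\item The same distance bounds the admissible error. This removes the \L ojasiewicz argument, the small equations of $X$ and the auxiliary manifold with corners from the proof of the relative theorem in \cite[\S6]{cf1}.
\item As in \cite[\S5.1]{cf1}, $\delta$ comes from a high power of a function that tends to zero at the boundary of the domain. We divide by a constant after fixing the exponent, so no combinatorial estimates are needed (Lemma~\ref{small}).
\end{itemize}

Two further ideas are borrowed. Our inward vectors are the hypertangent vectors of nonsmooth analysis, and the proof that they form a convex cone is the usual one, see \cite{ro} and \cite[\S2.4]{cl}. Gluing local sections of a family of convex sets is the basic device of selection theory \cite{mi}.

\subsection*{Structure of the article}
Section \ref{s2} lists the classical facts that we use and proves two lemmas on the $\Smu$ topology. Section \ref{s3} constructs the inward field. The three theorems are deduced in Section \ref{s4}.

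\section{Whitney's semialgebraic topology and small Nash functions}\label{s2}

A {\em control} on a semialgebraic set is a strictly positive continuous semialgebraic function on it. For a semialgebraic set $A$ we put $\dd(\cdot,A):=\min\{1,\dist(\cdot,A)\}$, with $\dd(\cdot,\varnothing):=1$. This function is semialgebraic and $1$-Lipschitz, and it vanishes exactly on the closure of $A$. The letter $\Omega$ always denotes an open semialgebraic subset of $\R^m$.

\subsection{The topology}\label{top}
For an $\Smu$ map $H:\Omega\to\R^n$ consider the continuous semialgebraic function
$$
|H|_\mu:\Omega\to\R,\quad x\mapsto\max_{|\alpha|\leq\mu}\|D^\alpha H(x)\|.
$$
If $a$ is an $\Smu$ function on $\Omega$, Leibniz's rule gives
\begin{equation}\label{leib}
|aH|_\mu\leq2^\mu|a|_\mu|H|_\mu.
\end{equation}
The sets $\{G:\ |G-F|_\mu<\veps\}$, where $\veps$ is a control on $\Omega$, are a basis of neighborhoods of $F$ for the {\em $\Smu$ topology} of $\Smu(\Omega,\R^n)$.

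A locally compact semialgebraic set $\Ss\subset\R^m$ is closed in some $\Omega$. The space $\Smu(\Ss,\R^n)$ has the quotient topology defined by the restriction map $\Smu(\Omega,\R^n)\to\Smu(\Ss,\R^n)$, and $\Smu(\Ss,\Qq)$ has the subspace topology \cite[\S2]{bfr}. The choice of $\Omega$ is irrelevant. Indeed, if $\Ss\subset\Omega'\subset\Omega$, take an $\Smu$ function on $\Omega$ that equals $1$ on $\Ss$ and has support in $\Omega'$. Multiplication by it gives continuous maps in both directions between $\Smu(\Omega,\R^n)$ and $\Smu(\Omega',\R^n)$ that preserve the values on $\Ss$.

\subsection{Classical facts}
Besides $\Smu$ partitions of unity subordinate to finite open semialgebraic coverings, we use the following results.
\begin{itemize}
\item[(A)] {\em Approximation} \cite[II.4.1]{sh}. For every $\Smu$ map $H:\Omega\to\R^n$ and every control $\veps$ on $\Omega$, there is a Nash map $K:\Omega\to\R^n$ with $|K-H|_\mu<\veps$.
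\item[(T)] {\em Tubular neighborhoods} \cite[Cor.8.9.5]{bcr}. Every Nash manifold in $\R^n$ is a Nash retract of an open semialgebraic neighborhood.
\item[(C)] {\em Choice and cell decomposition} (\cite[Ch.6 (1.2), Ch.3 (2.11)]{vd} and \cite[Prop.2.9.10]{bcr}). If a semialgebraic set $Z\subset A\times\R^n$ projects onto $A$, then $A$ is a finite union of Nash manifolds $A_i$ that carry continuous semialgebraic maps $s_i:A_i\to\R^n$ with graphs in $Z$.
\item[(G)] {\em Polynomial growth} \cite[Prop.2.6.2]{bcr}. A continuous semialgebraic function on a closed semialgebraic subset of an affine space is bounded by $c(1+\|x\|^2)^\ell$ for some $c>0$ and some integer $\ell\geq1$.
\item[(E)] {\em Extension} (\cite{ef}, \cite[Thm.8.9.12]{bcr}; it is also the principal ideal case of the extension theorem of \cite{cs}). Let $\varphi$ be a Nash function on $\Omega$ and let $F_1$ be a Nash function on an open semialgebraic set $\Omega_1$ with $\{\varphi=0\}\subset\Omega_1\subset\Omega$. Then $F_1=P+\varphi H_1$ on $\Omega_1$, where $P$ is Nash on $\Omega$ and $H_1$ is Nash on $\Omega_1$.
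\end{itemize}
Fact (E) is needed only for Theorem \ref{thm2}.

\subsection{Continuity of composition}
The next lemma is standard \cite[II.1.5]{sh}. We include its proof.

\begin{lem}\label{comp}
Let $\rho:\Ee\to\R^n$ be a Nash map on an open semialgebraic set $\Ee\subset\R^n$, let $F:\Omega\to\Ee$ be an $\Smu$ map and let $\veps$ be a control on $\Omega$. There is a control $\eta$ on $\Omega$ such that every $G\in\Smu(\Omega,\R^n)$ with $|G-F|_\mu<\eta$ satisfies $G(\Omega)\subset\Ee$ and $|\rho\circ G-\rho\circ F|_\mu<\veps$.
\end{lem}
\begin{proof}
Write $jG:=(D^\alpha G)_{|\alpha|\leq\mu}$, and measure jets $\xi=(\xi_\alpha)$ with the norm $\max_\alpha\|\xi_\alpha\|$. By the chain rule, $j(\rho\circ G)=\Phi\circ jG$ for a fixed continuous semialgebraic map $\Phi$ on $\{\xi_0\in\Ee\}$. The set
$$
O:=\{(x,\xi):\ x\in\Omega,\ \xi_0\in\Ee,\ \|\Phi(\xi)-\Phi(jF(x))\|<\veps(x)\}
$$
is open and semialgebraic, and it contains the graph of $jF$. Take $\eta(x):=\dd((x,jF(x)),O^c)$, where $O^c$ is the complement of $O$ and distances are computed with the norm $\|x\|+\|\xi\|$.
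\end{proof}

\subsection{Small strictly positive Nash functions}

\begin{lem}\label{small}
For every control $\veps$ on $\Omega$ there is a Nash function $\delta>0$ on $\Omega$ with $|\delta|_\mu<\veps$.
\end{lem}
\begin{proof}
By (A) for $\mu=0$ there is a Nash function $p$ on $\Omega$ with
$$
p(x)>1+\|x\|+\frac{1}{\dd(x,\R^m\setminus\Omega)}.
$$
The graph of $p$ is closed in $\R^{m+1}$, and $1+\|(x,p(x))\|^2\leq2p(x)^2$. Applying (G) on this graph, we find $c>0$ and an integer $k\geq1$ such that $(|p|_\mu)^\mu/\veps\leq cp^k$.

For $|\alpha|\leq\mu$, the derivative $D^\alpha(p^{-k})$ is a linear combination with constant coefficients of products $p^{-k-j}D^{\beta_1}p\cdots D^{\beta_j}p$, where $0\leq j\leq\mu$ and $|\beta_i|\leq\mu$. Since $1\leq p\leq|p|_\mu$, there is a constant $c'>0$ with
$$
|p^{-k}|_\mu\leq c'p^{-k}(|p|_\mu)^\mu\leq cc'\veps.
$$
Take $\delta:=p^{-k}/(2cc')$.
\end{proof}

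\section{Inward vectors of Nash manifolds with corners}\label{s3}

\subsection{Setting}
The set $\Qq$ is closed in a Nash manifold $M\subset\R^n$ of the same dimension $d$, and around each point of $\Qq$ there are Nash coordinates $u=(u_1,\ldots,u_d)$ of $M$ in which
\begin{equation}\label{chart}
\Qq=\{u_1\geq0,\ldots,u_k\geq0\},\qquad\Int(\Qq)=\{u_1>0,\ldots,u_k>0\}
\end{equation}
for some $0\leq k\leq d$. In the setting of \cite{cf1} such an $M$ is part of the hypotheses \cite[Def.3.3]{cf1}. For arbitrary corners it exists by \cite[Prop.1.2, Thm.1.11]{fgr}.

By (T) there is a Nash retraction $\rho:\Ee\to M$, where $\Ee\subset\R^n$ is open and semialgebraic. It is a submersion at the points of $M$, so after shrinking $\Ee$ it is a submersion everywhere. For the rest of the article we fix
$$
\Cc:=\rho^{-1}(\Qq)\qquad\text{and}\qquad\Cc^\circ:=\rho^{-1}(\Int(\Qq))\subset\Cc.
$$
Note that $\Cc$ is closed in $\Ee$ and contains $\Qq$.

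\begin{defn}
A vector $v\in\R^n$ is {\em inward at} $y\in\Ee$ if $z+tw\in\Cc^\circ$ for all $(z,w,t)$ close enough to $(y,v,0)$ with $z\in\Cc$ and $t>0$.\hfill{\tiny$\blacksquare$}
\end{defn}

\begin{lem}\label{cone}
At each $y\in\Ee$, the set of inward vectors is non-empty and is stable under sums and under multiplication by positive numbers.
\end{lem}
\begin{proof}
If $y\notin\Cc$, no point near $y$ lies in $\Cc$, so every vector is inward. If $y\in\Cc$, take coordinates \eqref{chart} around $\rho(y)$. As $\psi:=u\circ\rho$ is a submersion, there is $v$ with $d_y\psi(v)=(1,\ldots,1)$. We have
\begin{equation}\label{mv}
\psi(z+tw)=\psi(z)+t\int_0^1d_{z+stw}\psi(w)\,ds,
\end{equation}
and the integral tends to $d_y\psi(v)$ as $(z,w,t)\to(y,v,0)$. By \eqref{chart}, $v$ is inward at $y$.

Now let $v_1,v_2$ be inward at $y$, and let $(z,w,t)$ be close to $(y,v_1+v_2,0)$ with $z\in\Cc$ and $t>0$. Then $z':=z+tv_1$ lies in $\Cc$ and is close to $y$, and $w-v_1$ is close to $v_2$. Hence $z+tw=z'+t(w-v_1)\in\Cc^\circ$, so $v_1+v_2$ is inward. Finally, $\lambda v_1$ is inward for $\lambda>0$, because $z+tw=z+(\lambda t)(w/\lambda)$.
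\end{proof}

\subsection{A Nash field of inward vectors}

\begin{prop}\label{field}
There are a Nash map $V:\Ee\to\R^n$ and a control $r<1$ on $\Ee$ such that
\begin{equation}\label{in}
z\in\Cc,\quad\|w-V(z)\|<r(z),\quad0<t<r(z)\quad\Longrightarrow\quad z+tw\in\Cc^\circ.
\end{equation}
\end{prop}
\begin{proof}
Consider the semialgebraic set
$$
B:=\{(z,w,t)\in\Cc\times\R^n\times(0,+\infty):\ z+tw\notin\Cc^\circ\}
$$
and the $1$-Lipschitz semialgebraic function $R(y,v):=\dd((y,v,0),B)$ on $\Ee\times\R^n$. By definition, $v$ is inward at $y$ if and only if $R(y,v)>0$.

By Lemma \ref{cone} the set $\{R>0\}$ projects onto $\Ee$. By (C), $\Ee$ is a finite union of Nash manifolds $A_i$ with continuous semialgebraic maps $s_i:A_i\to\R^n$ such that $R(y,s_i(y))>0$. Composing with a retraction given by (T), we extend $s_i$ to an open semialgebraic neighborhood $U_i\subset\Ee$ of $A_i$. We then replace $U_i$ by its open subset where $R(y,s_i(y))>0$. Let $\{\theta_i\}$ be a continuous semialgebraic partition of unity subordinate to $\{U_i\}$ and put $V_0:=\sum_i\theta_is_i$. By Lemma \ref{cone}, $V_0(y)$ is inward at $y$ for each $y\in\Ee$, so $y\mapsto R(y,V_0(y))$ is a control.

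By (A) for $\mu=0$ there is a Nash map $V$ on $\Ee$ with $\|V(y)-V_0(y)\|<R(y,V_0(y))$. As $R$ is $1$-Lipschitz, $r(y):=\frac12R(y,V(y))$ is a control, and $r\leq\frac12$. A triple $(z,w,t)$ as in \eqref{in} lies at distance less than $2r(z)=R(z,V(z))$ from $(z,V(z),0)$. So it does not belong to $B$, as required.
\end{proof}

\section{Proofs of the main results}\label{s4}

\subsection{Approximation with an inward error}
Theorems \ref{thm1} and \ref{thm2} both follow from the next statement. The former needs only the case $H=F$ and $\lambda=1$.

\begin{prop}\label{key}
Let $F:\Omega\to\Ee$ and $H:\Omega\to\R^n$ be $\Smu$ maps and let $\eta$ be a control on $\Omega$. There is a Nash map $K:\Omega\to\R^n$ such that
\begin{itemize}
\item[\rm(i)] $|K-H|_\mu<\eta$,
\item[\rm(ii)] $F(x)+\lambda(K(x)-H(x))\in\Cc^\circ$ whenever $F(x)\in\Cc$ and $0<\lambda\leq1$.
\end{itemize}
\end{prop}
\begin{proof}
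Take $V$ and $r$ from Proposition \ref{field} and consider the $\Smu$ map $W:=V\circ F$. By Lemma \ref{small} there is a Nash function $\delta>0$ on $\Omega$ with
$$
|\delta|_\mu<\min\Big\{r\circ F,\ \frac{\eta}{1+2^\mu|W|_\mu}\Big\}.
$$
By (A) there is a Nash map $K:\Omega\to\R^n$ with
$$
|K-(H+\delta W)|_\mu<\delta\cdot(r\circ F).
$$
From $r<1$ and \eqref{leib} we get $|K-H|_\mu<\delta+2^\mu|\delta|_\mu|W|_\mu<\eta$, which is (i). To obtain (ii), apply \eqref{in} with $z:=F(x)$, $w:=(K(x)-H(x))/\delta(x)$ and $t:=\lambda\delta(x)$.
\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{thm1}}]
Extend $f$ to an $\Smu$ map $F:\Omega\to\R^n$, where $\Ss$ is closed in $\Omega$. Replacing $\Omega$ by $F^{-1}(\Ee)$, we may assume $F(\Omega)\subset\Ee$. Then $\rho\circ F$ also extends $f$.

Given a control $\veps$ on $\Omega$, take $\eta$ from Lemma \ref{comp}, and take $K$ from Proposition \ref{key} with $H:=F$. By (i), $\rho\circ K$ is a Nash map on $\Omega$ with $|\rho\circ K-\rho\circ F|_\mu<\veps$. By (ii) with $\lambda=1$, we have $K(\Ss)\subset\Cc^\circ$. Thus the Nash map $g:=(\rho\circ K)|_\Ss$ takes values in $\Int(\Qq)$. Since restriction to $\Ss$ is continuous, $g$ lies in any prescribed neighborhood of $f$ for a suitable $\veps$.
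\end{proof}

\subsection{Relative approximation}
As in \cite[II.5.2]{sh} and \cite[\S6.3]{cf1}, we write the map as a Nash map plus a multiple of an equation of $X$.

\begin{proof}[Proof of Theorem {\em\ref{thm2}}]
{\sc Step 1. Division by an equation of $X$.}
Let $\varphi$ be a Nash function on $N$ with zero set $X$, extended to a neighborhood of $N$ by (T). Replacing it by $\varphi^2/(1+\varphi^2)$, we may assume $0\leq\varphi<1$. As $\Ss$ is locally compact, it is closed in some $\Omega$ on which both $\varphi$ and an $\Smu$ extension $F_2$ of $f$ are defined.

Let $F_1$ be a Nash extension of $f|_{\Ss\cap U}$ to an open semialgebraic set $\Omega_1\subset\Omega$. We delete from $\Omega_1$ the set $\Ss\setminus U$, which is closed in $\Omega$, so that $F_1=f$ on $\Ss\cap\Omega_1$. The set $\{\varphi=0\}\setminus\Omega_1$ is closed in $\Omega$, and it misses $\Ss$ because $\Ss\cap X\subset\Omega_1$. We delete it from $\Omega$. Now $\Omega$ is covered by $\Omega_1$ and $\Omega_2:=\{\varphi\neq0\}$.

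Applying (E) to each component, write $F_1=P+\varphi H_1$, with $P$ Nash on $\Omega$ and $H_1$ Nash on $\Omega_1$. On $\Omega_2$ put $H_2:=(F_2-P)/\varphi$. Let $\{\theta_1,\theta_2\}$ be an $\Smu$ partition of unity subordinate to $\{\Omega_1,\Omega_2\}$. Then $H:=\theta_1H_1+\theta_2H_2$ is an $\Smu$ map on $\Omega$, and
$$
F:=P+\varphi H=\theta_1F_1+\theta_2F_2
$$
extends $f$. Replacing $\Omega$ by $F^{-1}(\Ee)$, we may assume $F(\Omega)\subset\Ee$.

\smallskip
\noindent{\sc Step 2. Approximation of the quotient.}
Given a control $\veps$ on $\Omega$, take $\eta$ from Lemma \ref{comp}. Take $K$ from Proposition \ref{key}, applied to $F$, $H$ and the control $\eta/(1+2^\mu|\varphi|_\mu)$. The map
$$
G:=P+\varphi K=F+\varphi(K-H)
$$
is Nash, and $|G-F|_\mu<\eta$ by (i) and \eqref{leib}. Hence $\rho\circ G$ is Nash on $\Omega$ and $|\rho\circ G-\rho\circ F|_\mu<\veps$. So $g:=(\rho\circ G)|_\Ss$ lies in any prescribed neighborhood of $f$ for a suitable $\veps$.

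If $x\in\Ss\cap X$, then $G(x)=f(x)\in M$, so $g(x)=f(x)$. If $x\in\Ss\setminus X$, then (ii) with $\lambda:=\varphi(x)$ gives $G(x)\in\Cc^\circ$, so $g(x)\in\Int(\Qq)$.
\end{proof}

\subsection{Deformation into the interior}

\begin{proof}[Proof of Theorem {\em\ref{thm3}}]
Take $V$ and $r$ from Proposition \ref{field}. By Lemma \ref{small} there is a Nash function $\delta$ on $\Ee$ with
$$
0<\delta<\min\Big\{r,\ \frac{\dd(\cdot,\R^n\setminus\Ee)}{1+\|V\|}\Big\}.
$$
Then $y+t\delta(y)V(y)\in\Ee$ for $y\in\Ee$ and $|t|\leq1$. So $\Sigma(y,t):=\rho(y+t\delta(y)V(y))$ defines a Nash map $M\times[-1,1]\to M$ with $\Sigma(y,0)=y$. By \eqref{in} with $w:=V(y)$, it sends $\Qq\times(0,1]$ into $\Int(\Qq)$.
\end{proof}

\begin{remark}[Other targets]
The local model \eqref{chart} served only to produce one inward vector at each point. Let $\Qq$ be any closed semialgebraic subset of a Nash manifold $M$, and read $\Int(\Qq)$ as its interior in $M$. Suppose that around each boundary point there are ${\mathcal C}^1$ coordinates $u$ in which $\Qq=\{u_d\geq h(u_1,\ldots,u_{d-1})\}$ with $h$ Lipschitz. By \eqref{mv}, any $v$ with $d_y\psi(v)=(0,\ldots,0,1)$ is inward at $y$. Consequently the three theorems hold for such Lipschitz domains as well, for instance for a solid circular cone or a pyramid with square base. This gives further cases of \cite[Conj.1.9]{cf1}.\hfill{\tiny$\blacksquare$}
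\end{remark}

\end{document}
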